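\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Survival and Exactly Elastic Collisions of Non-degenerate Bound State Solitons in $N$-component Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the outcome of a collision between two non-degenerate bound state solitons for any numbers of components and modes and for arbitrary polarizations. A single overlap matrix decides whether each soliton stays stationary or becomes a breather, and it gives a necessary and sufficient condition for elasticity. We then prove a sharp speed limit. If a multi-mode soliton is involved, a collision can restore all profiles and polarizations only when the relative speed is below $4.383\ldots$ times the largest wave number. Every smaller ratio is attained with two components. We also prove that exactly elastic collisions of two $N$-mode solitons exist in $N$ components for every $N$. When the polarizations are allowed to rotate, two $n$-mode solitons can collide elastically at arbitrarily high speed if and only if there are at least $2n-1$ components.
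\end{abstract}
\maketitle

\section{Introduction}
Attractive multi-component Bose-Einstein condensates support solitons whose components occupy different bound states of a common self-induced well. In optics they are known as partially coherent solitons \cite{AKS,SA}. Qin, Zhao and Ling \cite{QZL} derived them by Darboux transformation in two and three components and called them non-degenerate bound state solitons (NDBSSs). Their profiles have since been constructed \cite{RSL2} and classified \cite{GLW} for any number $N$ of components, and stability results are available for $N=2$ \cite{LPS,LS}.

Their collisions are less well understood. Manakov's law for two single-mode solitons \cite{Man} extends to many solitons by factorization \cite{Tsu,APT}. When all modes have parallel or orthogonal polarizations, NDBSSs remain stationary but are reshaped by unequal shifts of their modes \cite{AKS,SA}. Other changes of shape have been described in particular two-component collisions \cite{Sun,RSL1}. Refs.~\cite{SRSL,RSL1} report that two double-hump solitons generally keep their shapes. Ref.~\cite{QZL} finds that they usually do not, and writes a sufficient condition for elasticity without solving it. To our knowledge, it has not been determined which polarizations let an NDBSS survive, at which speeds exact elasticity is possible, or whether it is possible for an arbitrary number of modes.

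Here we answer these questions. We express the outgoing solitons through one matrix built from the incoming data, and we classify the collisions in which both remain stationary. We then analyze the elasticity equations. This gives a sharp speed limit valid for all $N$, an existence theorem for every number of modes, and the exact number of components needed for fast elastic collisions.

Section II introduces the model and its solutions. Section III gives the collision law and the conditions for survival. Section IV treats elastic collisions, and Sec.~V concludes. The proofs are in Appendices A--D.

\section{Theoretical model and multi-mode soliton solutions}
We consider the dimensionless mean-field equations
\begin{equation}\label{nls}
iq_t+q_{xx}+2|q|^2q=0,\qquad q=(q_1,\dots,q_N)^T .
\end{equation}
Choose finitely many distinct numbers $\zeta_p$ with ${\rm Re}\,\zeta_p>0$ and nonzero vectors $c_p\in\mathbb C^N$. Let $C$ be the matrix with columns $c_p$, and let $\phi$ be the row vector with entries $\phi_p=e^{-\zeta_px-i\zeta_p^2t}$. The standard multi-soliton solution is
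\begin{equation}\label{sol}
q=CM^{-1}\phi^\dagger,\qquad
M_{pl}=\frac{\phi_p^*\phi_l}{\zeta_p^*+\zeta_l}+\Gamma_{pl},\qquad
\Gamma_{pl}=\frac{c_p^\dagger c_l}{\zeta_p^*+\zeta_l}.
\end{equation}
Its total density is $|q|^2=\partial_x^2\ln\det M$ (see Appendix A).

If all $\zeta_j=b_j+ia$ have the same imaginary part, \eqref{sol} is a \emph{bound complex} with velocity $2a$ and distinct wave numbers $b_j>0$. It is an $m$-mode NDBSS when $c_j=e^{-b_jx_j}e_j$, with real positions $x_j$ and orthonormal polarizations $e_1,\dots,e_m$. In that case
\begin{equation}
q=\sum_{j=1}^m e_j\,u_j(x-2at)\,e^{i[ax+(b_j^2-a^2)t]}
\end{equation}
with real mode profiles $u_j$. The double-hump and triple-hump solitons of Ref.~\cite{QZL} have $m=N=2$ and $m=N=3$. A common shift of the $x_j$ translates all profiles.

\medskip\noindent\textbf{Lemma 1.} \emph{The total density of a bound complex is stationary in its moving frame if and only if $\Gamma$ is diagonal, that is, if and only if it is an NDBSS. For given wave numbers, the total density of an NDBSS determines every $x_j$.}

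\medskip
Any other bound complex oscillates periodically or quasi-periodically, and we call it a breather.

\section{Collision between solitons with arbitrary polarizations}
Let the incoming soliton A have $m$ modes, with data $\zeta_j=b_j+ia$, $x_j$, $e_j$. Let the incoming soliton B have $n$ modes, with data $\zeta'_k=d_k+ia'$, $y_k$, $f_k$. We take $\alpha=a-a'>0$, so the relative speed is $v=2\alpha$. No relation between the two orthonormal families is assumed. We call the collision \emph{aligned} if every $|e_j^\dagger f_k|$ equals $0$ or $1$. Define
\begin{equation}\label{L}
L_{jk}=\frac{2\sqrt{b_jd_k}\;e_j^\dagger f_k}{d_k-b_j-i\alpha},\qquad
\Theta_A(\zeta)=\prod_j\frac{\zeta-\zeta_j}{\zeta+\zeta_j^*},\qquad
\Theta_B(\zeta)=\prod_k\frac{\zeta-\zeta'_k}{\zeta+\zeta_k'^*}.
\end{equation}

\noindent\textbf{Theorem 1.} \emph{Exactly one choice of the vectors $c_p$ in \eqref{sol} gives these incoming data as $t\to-\infty$. As $t\to+\infty$ the solution splits into two bound complexes with the same $\zeta_j$, $\zeta'_k$ and with}
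\begin{equation}\label{law}
\Gamma_A^+=R^\dagger(I+LL^\dagger)^{-1}R,\qquad
\Gamma_B^+=S^\dagger(I+L^\dagger L)S,
\end{equation}
\[
R=\diag\frac{\Theta_B(\zeta_j)e^{-b_jx_j}}{\sqrt{2b_j}},\qquad
S=\diag\frac{e^{-d_ky_k}}{\Theta_A(\zeta'_k)\sqrt{2d_k}} .
\]
\emph{In an aligned collision each polarization changes only by a phase.}

\medskip
For $m=n=1$, Eq.~\eqref{law} gives Manakov's position shifts. We say that a soliton \emph{survives} if it emerges as an NDBSS and not as a breather.

\medskip\noindent\textbf{Theorem 2.}
\emph{(a) A survives if and only if $LL^\dagger$ is diagonal. B survives if and only if $L^\dagger L$ is diagonal.}

\emph{(b) Both survive if and only if $L$, after its zero rows and columns are deleted and the others reordered, is a direct sum of multiples of unitary matrices.}

\emph{(c) A soliton with $N$ modes in $N$ components survives if and only if the collision is aligned.}

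\medskip
By (c), any misalignment turns a double-hump soliton of a two-component condensate into a breather. With spare components there are further surviving collisions. Take any $n\times n$ unitary matrix $U$ and put
\[
O_{jk}=s\,U_{jk}\,\frac{d_k-b_j-i\alpha}{2\sqrt{b_jd_k}},
\]
with $s>0$ fixed by $\|O\|=1$. The matrix $\left(\begin{smallmatrix}I&O\\O^\dagger&I\end{smallmatrix}\right)$ is positive semidefinite and singular. It is therefore the Gram matrix of two orthonormal families in $\mathbb C^{2n-1}$, and for them $L=sU$. Already in three components, two double-hump solitons can thus both survive although each mode overlaps both modes of the other soliton.

If both solitons survive, \eqref{law} gives the new positions $x_j+\Delta_j$ and $y_k-\Delta'_k$, where
\begin{equation}\label{shift}
\Delta_j=\frac1{b_j}\Big[\sum_kg(b_j,d_k)+\gamma_j\Big],\qquad
\Delta'_k=\frac1{d_k}\Big[\sum_jg(b_j,d_k)+\gamma'_k\Big],
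\end{equation}
\[
g(b,d)=\frac12\ln\frac{\alpha^2+(b+d)^2}{\alpha^2+(b-d)^2},\qquad
e^{2\gamma_j}=1+(LL^\dagger)_{jj},\qquad e^{2\gamma'_k}=1+(L^\dagger L)_{kk}.
\]
If $e_j$ is parallel to $f_k$, then $\gamma_j=\gamma'_k=g(b_j,d_k)$.

We call a collision \emph{elastic} if each soliton leaves with a translate of its incoming total density. By Lemma 1, this happens if and only if
\begin{equation}\label{el}
LL^\dagger\ \text{and}\ L^\dagger L\ \text{are diagonal},\qquad
\Delta_1=\dots=\Delta_m,\qquad \Delta'_1=\dots=\Delta'_n .
\end{equation}
Every mode profile is then restored. The condition does not involve $x_j$ or $y_k$, so it holds for all profiles with the given wave numbers or for none. For aligned collisions with $m=n=N=2$ it is the sufficient condition of Ref.~\cite{QZL}.

We call an elastic collision \emph{strictly elastic} if each mode also keeps its polarization up to a phase. Aligned elastic collisions are strictly elastic, and this is the notion relevant to Refs.~\cite{QZL,SRSL}.

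\section{Elastic collisions in $N$-component condensates}
We now determine when \eqref{el} can be solved. Let $\beta$ be the largest of all $b_j$ and $d_k$, and let $\sigma=v/\beta$ be the scale-invariant speed. The function $(1+y)\ln(1+y)/y$ increases from $1$ to $\infty$ on $y>0$. For $n\ge2$ we can therefore define $Y_n$ and $\sigma_n$ by
\begin{equation}\label{sn}
\frac{(1+Y_n)\ln(1+Y_n)}{Y_n}=\frac{n+2}{n+1},\qquad \sigma_n=\frac4{\sqrt{Y_n}} .
\end{equation}
One finds $\sigma_2\approx4.383$, $\sigma_3\approx5.20$, and $\sigma_n\sim\sqrt{8n}$ for large $n$.

\medskip\noindent\textbf{Theorem 3.}
\emph{(a) For any $N$, every strictly elastic collision with $\max(m,n)\ge2$ has $\sigma<\sigma_2$.}

\emph{(b) For every $\sigma\in(0,\sigma_2)$ there is a strictly elastic collision with $m=n=N=2$.}

\emph{(c) For every $N\ge2$ and every sufficiently small $\sigma>0$ there is a strictly elastic collision with $m=n=N$. Its wave numbers interlace: $b_1<d_1<\dots<b_N<d_N$.}

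\medskip
As an example, take the solitons in Fig.~3(b) of Ref.~\cite{QZL}, for which $b_1=d_1=1$, $b_2=d_2=2$ and $e_j=f_j$. With $u=4/v^2$, condition \eqref{el} becomes $(1+4u)^4(1+9u)=(1+16u)^2(1+u)$, or
\[
288u^4+320u^3+108u^2-6u-1=0 .
\]
By Descartes' rule there is exactly one positive root. These solitons therefore collide elastically at exactly one speed, $v\approx6.14$. The collision presented as shape preserving in Fig.~2 of the preprint of Ref.~\cite{SRSL} has $v=5.4$ and $\beta=0.333$, so $\sigma\approx16$. By (a) it is only approximately elastic. Fast collisions look elastic because all shifts \eqref{shift} are of order $v^{-2}$.

If the polarizations may rotate, spare components raise the speed limit and finally remove it.

\medskip\noindent\textbf{Theorem 4.} \emph{Consider elastic collisions of two $n$-mode solitons, $n\ge2$.}

\emph{(a) If $n\le N\le2n-3$, all of them have $\sigma<4$.}

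\emph{(b) If $N=2n-2$, all of them have $\sigma<\sigma_n$, and values arbitrarily close to $\sigma_n$ occur.}

\emph{(c) If $N\ge2n-1$, every $\sigma>0$ occurs. Moreover, for any prescribed wave numbers $b_j=d_j$ and every sufficiently large $v$, suitable polarizations make the collision elastic.}

\medskip
A third component is thus necessary and sufficient for double-hump solitons to pass through each other at arbitrarily high speed with exactly restored total densities. Triple-hump solitons need five components.

\section{Conclusion}
The matrix $L$ determines whether colliding NDBSSs remain stationary and how their modes are displaced. Exactly elastic collisions exist for every number of modes. If the polarizations are also to be restored, they obey the sharp bound $v<\sigma_2\beta$ in any number of components. If polarization rotation is allowed, the speed limit for $n$-mode solitons disappears precisely at $N=2n-1$. We have not determined the optimal constant in Theorem 4(a), nor the full range of speeds in Theorem 3(c) for $N\ge3$.

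\section*{Appendix A: The solutions and their asymptotic analysis}
\emph{Verification of \eqref{sol}.} Both terms of $M$ are positive definite, since they are Gram matrices of the independent functions $\phi_pe^{-\zeta_ps}$ and $c_pe^{-\zeta_ps}$ on $s>0$. With $K=\diag\zeta_p$ we have
\begin{equation}\label{lyap}
K^\dagger M+MK=\phi^\dagger\phi+C^\dagger C .
\end{equation}
Also $M_x=-\phi^\dagger\phi$, $iM_t=\phi_x^\dagger\phi-\phi^\dagger\phi_x$ and $i\phi^\dagger_t+\phi^\dagger_{xx}=0$. Put $u=M^{-1}\phi^\dagger$. Applying $i\partial_t+\partial_x^2$ to $Mu=\phi^\dagger$ gives $iu_t+u_{xx}=2(\phi u)_xu$. By \eqref{lyap},
\[
|Cu|^2=u^\dagger K^\dagger\phi^\dagger+\phi Ku-(\phi u)^2=-(\phi u)_x .
\]
Hence $q=Cu$ solves \eqref{nls}. Since $\phi u=-\partial_x\ln\det M$, the density formula follows, and $\int|q|^2dx=2\sum_p{\rm Re}\,\zeta_p$. Note that $q$ is unchanged when a pair $(\phi_p,c_p)$ is multiplied by a nonzero scalar.

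\emph{Proof of Lemma 1.} Let $\xi=x-2at$. The function $\tau=\det M/\det\Gamma$ tends to $1$ as $\xi\to+\infty$, so the density determines it. By the Cauchy--Binet formula,
\[
\tau=\sum_{|J|=|J'|}\det(\Gamma^{-1})_{J'J}\,
\det\Big(\frac1{b_j+b_l}\Big)_{j\in J,\,l\in J'}
\prod_{j\in J}e^{-b_j\xi+ib_j^2t}\prod_{l\in J'}e^{-b_l\xi-ib_l^2t}.
\]
Only terms with $J\ne J'$ depend on $t$, and they vanish if $\Gamma$ is diagonal. Otherwise let $s$ be the least value of $b_j+b_l$ over the nonzero off-diagonal entries of $\Gamma^{-1}$. Nonzero terms with $J\neq J'$ decay at least as fast as $e^{-s\xi}$, and only one-element sets attain this rate. Their frequencies $s(b_j-b_l)$ are nonzero and distinct, so they cannot cancel. Hence $\tau$ depends on $t$.

For an NDBSS, $\tau=1+\sum_je^{-2b_j(\xi-x_j)}+\cdots$, where the remaining terms are fixed multiples of products of these exponentials. If two sets of positions differ, take the smallest $b_j$ at which they do. Its term decays more slowly than all others in the difference of the two $\tau$ functions, so that difference is nonzero. $\square$

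\emph{Proof of Theorem 1.} We use the familiar fact that Schur complements preserve equations of the form \eqref{lyap} \cite{KS}. Split the indices into an observed group $1$ and a remote group $0$, and set
\[
T=\begin{pmatrix}-M_{00}^{-1}M_{01}\\ I\end{pmatrix},\qquad
\tilde M=M_{11}-M_{10}M_{00}^{-1}M_{01}.
\]
Block inversion gives $q=C_0M_{00}^{-1}\phi_0^\dagger+(CT)\tilde M^{-1}(\phi T)^\dagger$. Multiplying \eqref{lyap} by $T^\dagger$ and $T$ shows that $\tilde M$ obeys \eqref{lyap} with $K_1$, $\phi T$, $CT$. In the moving frame of group $1$ there are two possible limits.

(i) $\phi_0\to0$. The limit is the bound complex with vectors $C_1-C_0\Gamma_{00}^{-1}\Gamma_{01}$ and matrix $\Gamma_{11}-\Gamma_{10}\Gamma_{00}^{-1}\Gamma_{01}$.

(ii) All entries of $\phi_0$ diverge. After rescaling, $\phi_0=(1,\dots,1)$ and $C_0\to0$. In the limit $CT=C_1$ and $(\phi T)_l=\Theta(\zeta_l)\phi_l$, where $\Theta$ is rational and $\Theta(\infty)=1$. It has at most simple poles at $-\zeta_p^*$ and vanishes at $\zeta_p$, for $p$ in group $0$. So $\Theta$ is the product in \eqref{L}, and the limit has vectors $c_l/\Theta(\zeta_l)$.

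In both cases $M^{-1}$ stays bounded, so the convergence is locally uniform. The two limiting complexes carry the whole mass, so the remainder tends to zero in $L^2$. Case (ii) applies to incoming A and outgoing B. Case (i) applies to incoming B and outgoing A.

Write $c_j$, $c'_k$ for the vectors of the full solution. The data of incoming A force $c_j=\Theta_B(\zeta_j)e^{-b_jx_j}e_j$, so $\Gamma_{AA}=R^\dagger R$. The data of incoming B require
\[
e^{-d_ky_k}f_k=c'_k-\sum_j\frac{2b_j\,e_j^\dagger c'_k}{\zeta_j^*+\zeta'_k}\,e_j ,
\]
whose unique solution is
\begin{equation}\label{cB}
c'_k=e^{-d_ky_k}\Big[f_k+\sum_j\frac{2b_j\,e_j^\dagger f_k}{\zeta'_k-\zeta_j}\,e_j\Big].
\end{equation}
With $S_0=\diag(e^{-d_ky_k}/\sqrt{2d_k})$ this gives $\Gamma_{AB}=R^\dagger LS_0$. By (i), $\Gamma_{BB}-\Gamma_{BA}\Gamma_{AA}^{-1}\Gamma_{AB}=S_0^2$, and therefore $\Gamma_{BB}=S_0(I+L^\dagger L)S_0$. Now (ii) gives $\Gamma_B^+$, and (i) gives
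\[
\Gamma_A^+=R^\dagger\big[I-L(I+L^\dagger L)^{-1}L^\dagger\big]R=R^\dagger(I+LL^\dagger)^{-1}R .
\]
The outgoing vectors of B are parallel to \eqref{cB}. In an aligned collision $c'_k\parallel f_k$ and $\Gamma_{BB}$ is diagonal. The $j$th column of $C_A-C_B\Gamma_{BB}^{-1}\Gamma_{BA}$ is then parallel to $e_j$. $\square$

\section*{Appendix B: The conditions for survival}
Theorem 2(a) follows from \eqref{law} and Lemma 1.

For (b), suppose $LL^\dagger=\diag p_j$ and $L^\dagger L=\diag p'_k$. Computing $LL^\dagger L$ in two ways gives $p_jL_{jk}=L_{jk}p'_k$. Thus $L$ splits into blocks labeled by the common value $p$. A block $L_p$ with $p>0$ satisfies $L_pL_p^\dagger=pI$ and $L_p^\dagger L_p=pI$, so it is $\sqrt p$ times a unitary matrix. The converse is immediate.

For (c), aligned collisions satisfy (a). Conversely, let $m=N$ and let the rows of $L$ be orthogonal. At most $n$ rows are nonzero. At least $n$ are nonzero, because the span of the corresponding $e_j$ contains all $f_k$. Keep only these $n$ rows, so that $O_{jk}=e_j^\dagger f_k$ is unitary. Put
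\[
\Lambda=\diag(b_j+i\alpha),\qquad D=\diag d_k,\qquad X_{jk}=\frac{O_{jk}}{\Lambda_j-d_k}.
\]
By hypothesis $X$ is invertible and $P=XDX^\dagger$ is positive and diagonal. Since $O=\Lambda X-XD$, the identity $OO^\dagger=I$ reads
\begin{equation}\label{ric}
\Lambda XX^\dagger\Lambda^\dagger+XD^2X^\dagger=QP,\qquad Q=P^{-1}+\Lambda+\Lambda^\dagger .
\end{equation}
Its diagonal entries give $Q_jP_j=\sum_k|X_{jk}|^2(|\Lambda_j|^2+d_k^2)\ge2|\Lambda_j|P_j$, so $Q_j\ge2|\Lambda_j|$.

Let $Z=XDX^{-1}$. Then $XX^\dagger=Z^{-1}P$ and $XD^2X^\dagger=ZP$, and \eqref{ric} becomes $\Lambda Z^{-1}\Lambda^\dagger+Z=Q$. Hence $V=Z^{-1}\Lambda^\dagger$ satisfies
\[
\Lambda V^2-QV+\Lambda^\dagger=0 .
\]
The $j$th unit row vector therefore lies in the left kernel of $\pi_j(V)$, where $\pi_j(z)=\Lambda_jz^2-Q_jz+\Lambda_j^*$. Because $Q_j\ge2|\Lambda_j|$, both roots of $\pi_j$ are positive multiples of $1/\Lambda_j$. The arguments of the $\Lambda_j$ are distinct, since $\alpha\ne0$. So the $\pi_j$ are pairwise coprime, and the $n$ kernels are independent $V$-invariant subspaces.

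Each kernel must then be one-dimensional, so $V$ and $Z$ are diagonal. As $ZX=XD$ and the $d_k$ are distinct, each row of $X$ has only one nonzero entry. The same holds for the unitary matrix $O$, so the collision is aligned. The case $n=N$ follows by using $L^\dagger$. $\square$

\section*{Appendix C: The speed limits}
By scaling we set $\alpha=1$, so that $\sigma=2/\beta$. Put $\beta_n=\sqrt{Y_n}/2$. The left side of \eqref{sn} exceeds $4/3$ at $0.84$ and exceeds $5/4$ at $0.8$. Hence $\beta_2^2<0.21$, and $\beta_n^2<0.2$ for $n\ge3$. Define
\begin{equation}\label{h}
h(b,d)=\frac{g(b,d)}b=\int_{-1}^1\mu(d+sb)\,ds,\qquad \mu(u)=\frac u{1+u^2}.
\end{equation}
Subscripts $b$ and $d$ denote derivatives in the first and second argument. Direct differentiation gives
\begin{equation}\label{hd}
h_d=\frac{2w}{w^2+4d^2}=2\,{\rm Re}\frac1{(1+id)^2+b^2},\qquad w=1+b^2-d^2 .
\end{equation}
At $b=d=\beta$, with $y=4\beta^2$,
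\begin{equation}\label{corner}
(n+1)h_b+h_d=\frac{2(n+1)}{1+y}\Big[\frac{n+2}{n+1}-\frac{(1+y)\ln(1+y)}y\Big].
\end{equation}
This is positive for $\beta<\beta_n$ and negative for $\beta>\beta_n$.

\medskip\noindent\textbf{Lemma 2.} \emph{For $0<b,d\le1/2$:}

\emph{(i) $h_d>0$, $h_b<0$ and $h_{dd}<0$;}

\emph{(ii) $h_{bb}+2\theta h_{bd}+\theta^2h_{dd}<0$ for all $\theta\ge0$, and $h_{bd}<0$ if $d<b$;}

\emph{(iii) $h(0,d)\le(1+b^2)h(b,d)$;}

\emph{(iv) $(n+1)|h_b(b,d')|<h_d(b,d)$ if $b<\beta_n$ and $0<d,d'\le\beta_n$.}

\medskip
\emph{Proof.} (i) The first inequality follows from \eqref{hd}. The function $\mu'$ is even and strictly decreasing on $[0,\sqrt3]$. Therefore
\[
h_b=\int_0^1s[\mu'(d+sb)-\mu'(d-sb)]\,ds<0,\qquad
h_{dd}=\frac{\mu'(d+b)-\mu'(d-b)}b<0 .
\]

(ii) The expression equals $\int_{-1}^1(s+\theta)^2\mu''(d+sb)\,ds$, which is negative if $d\ge b$. Let $d<b$. Then $w>1>2d$, so $h_{bd}=4b(4d^2-w^2)/(w^2+4d^2)^2<0$. Since $h(b,0)=0$, Eq.~\eqref{hd} gives
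\[
h_{bb}=-4\int_0^d{\rm Re}\frac{z^2-3b^2}{(z^2+b^2)^3}\,dt,\qquad z=1+it .
\]
Here $\theta_1=\arg(z^2+b^2)\in(0,\pi/4)$ and $\theta_2=\arg(z^2-3b^2)\in(\theta_1,\pi/2)$. Thus $|\theta_2-3\theta_1|<\pi/2$ and $h_{bb}<0$. All three second derivatives are negative, which proves (ii).

(iii) We have $2/h_d(b,d)=w+4d^2/w\le b^2+2/h_d(0,d)$ and $2/h_d(0,d)\ge1$. Hence $h_d(0,d)\le(1+b^2)h_d(b,d)$. Integrate in $d$.

(iv) By (ii) and \eqref{corner},
\[
(n+1)|h_b(b,d')|<(n+1)|h_b(\beta_n,d')|\le(n+1)|h_b(\beta_n,\beta_n)|=\frac2{1+4\beta_n^2}.
\]
By (i), $h_d(b,d)\ge2w/(w^2+4\beta_n^2)$, now with $w=1+b^2-\beta_n^2<1$. This is at least $2/(1+4\beta_n^2)$ whenever $w\ge4\beta_n^2$. The remaining case is $b^2<5\beta_n^2-1$, which forces $n=2$ and $b^2<0.05$. Then $|\mu''|\le2$ gives $3|h_b|\le4b<1$. On the other hand $(1-w)^2<0.21^2<1-4\beta_2^2$, which gives $h_d>1$. $\square$

\medskip
\emph{Upper bounds.} Consider an elastic collision with $\sigma\ge4$, that is, $\beta\le1/2$. Let $H(b)=\sum_kh(b,d_k)$. By Lemma 2 it is strictly decreasing and concave on $(0,1/2]$. Condition \eqref{el} says that $H(b_j)+\gamma_j/b_j$ has a common value $\delta$. The same statements hold with A and B exchanged.

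\emph{Step 1.} For fixed $\gamma\ge0$, the function $H(b)+\gamma/b$ is strictly decreasing. So the $\gamma_j$ are distinct, and so are the $\gamma'_k$. By Theorem 2(b), each mode overlaps at most one mode of the other soliton, its partner. Each soliton has at most one mode without a partner. Let $\nu$ be the number of pairs of parallel partners. Different pairs and unpartnered modes span orthogonal subspaces, so
\begin{equation}\label{dim}
N\ge m+n-\nu .
\end{equation}

\emph{Step 2: $\nu\le2$.} The wave numbers $(b,d)$ of a parallel pair satisfy $H(b)+h(b,d)=\delta$. The left side decreases in $b$ and increases in $d$. So the pairs lie on an increasing graph $d=\psi(b)$, which is defined between the extreme pairs and stays in $(0,\beta]^2$. Differentiation gives
\[
\psi'=-\frac{H'+h_b}{h_d}>0,\qquad
h_d\psi''=-\big(H''+h_{bb}+2\psi'h_{bd}+\psi'^2h_{dd}\big)>0 .
\]
The equations for B likewise place the pairs on an increasing, strictly convex graph $b=\tilde\psi(d)$. With three pairs, the slopes of successive chords would increase, and so would their reciprocals. This is impossible.

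\emph{Step 3: if $m=n$ and $\nu=2$, then $\beta>\beta_n$.} Suppose $\beta\le\beta_n$. Lemma 2(iv) gives $\psi'<1$ and $\tilde\psi'<1$ between the two pairs. The chord joining them would have both slope and reciprocal slope below $1$, a contradiction.

Steps 2 and 3, together with \eqref{dim}, prove Theorem 4(a) and the bound in Theorem 4(b).

\emph{Step 4.} Suppose the collision is strictly elastic and $\max(m,n)\ge2$. By \eqref{cB}, $f_k$ is preserved only if it is parallel to its partner or has none. Hence $1\le\nu\le2$ and $m,n\le3$.

An unpartnered mode has $\gamma=0$, so it has the smallest wave number in its soliton. The largest wave number $d$ of B therefore belongs to a parallel pair $(b,d)$. If A had an unpartnered mode $b_0$, Lemma 2(i) and (iii) would give
\[
h(b,d)=H(b_0)-H(b)\le H(0)-H(b)\le\tfrac14\sum_kh(b,d_k)\le\tfrac34h(b,d),
\]
which is false. The same argument applies to B. Thus $m=n=\nu=2$, and Step 3 gives $\sigma<\sigma_2$. Since $\sigma_2>4$, this proves Theorem 3(a).

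\medskip
\emph{Constructions.} Take $d_j=b_j$ and $f_j=t_je_j+\sqrt{1-t_j^2}\,\tilde e_j$ with $0\le t_j\le1$, where the $\tilde e_j$ are further orthonormal directions. Then $L$ is diagonal and $\Delta_j=\Delta'_j$. As $t_j$ varies, $\gamma_j$ covers $[0,g(b_j,b_j)]$. Put $F(b)=H(b)+h(b,b)$. An elastic collision exists whenever some $\delta$ satisfies
\begin{equation}\label{window}
H(b_j)\le\delta\le F(b_j)\quad\text{for all }j .
\end{equation}
It uses $2n-\nu$ components, where $\nu$ counts the indices with $F(b_j)=\delta$.

For Theorem 4(c), choose $\delta=\min_jF(b_j)$, so that $\nu\ge1$. For any $\beta$, \eqref{window} holds if all $b_j$ are close enough to $\beta$, because $h(\beta,\beta)>0$. For prescribed wave numbers and $v\to\infty$, the scaled $b_j$ tend to zero with fixed ratios. Then $H(b_j)=2\sum_kb_k+O(\beta^3)$ and $F(b_j)=2\sum_kb_k+2b_j+O(\beta^3)$, so \eqref{window} holds again.

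For the sharpness in Theorem 4(b), fix $0<\beta_-<\beta_n<\beta_+<1/2$ and set $b_j=\beta-\epsilon(n-j)/(n-1)$. As $\epsilon\to0$, the quotient $[F(b_n)-F(b_1)]/\epsilon$ tends to \eqref{corner}. For small $\epsilon$ it therefore vanishes at some $\beta\in(\beta_-,\beta_+)$. Take $\delta=F(b_1)=F(b_n)$. By Lemma 2(ii), $F$ is concave, so $F(b_j)\ge\delta$. Also $H(b_j)\le H(b_1)<\delta$. Thus \eqref{window} holds with $\nu\ge2$. Now let $\beta_\pm\to\beta_n$.

For Theorem 3(b), fix any $\beta>\beta_2$ and take $b_1=b<b_2=\beta$ and $t_1=t_2=1$. Then
\[
\Delta_1-\Delta_2=2h(b,b)+h(b,\beta)-h(\beta,b)-2h(\beta,\beta).
\]
This vanishes at $b=\beta$ with derivative $3h_b+h_d<0$, so it is positive just below $\beta$. As $b\to0$ it tends to $2\beta/(1+\beta^2)-\beta^{-1}\ln(1+4\beta^2)$, which is negative because $\ln(1+y)\ge2y/(2+y)$. Hence it has a zero in $(0,\beta)$. The collision is aligned, so it is strictly elastic. $\square$

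\section*{Appendix D: Elastic collisions for every number of modes}
We prove Theorem 3(c) with $m=n=N$ and $f_j=e_j$. We first solve the equations at $\alpha=0$, by deforming them until the $n$ pairs of modes decouple. At $\alpha=0$ we have $g(b,d)=\chi(b/d)$ for $b<d$, where $\chi(t)=\ln\frac{1+t}{1-t}\ge2t$.

Fix $0<\epsilon<1/n$. For $\kappa\in[0,1]$, let $\Omega_\kappa$ be the open set of $(B_1,\dots,B_n,D_1,\dots,D_n,r)\in\mathbb R^{2n+1}$ with $0<B_j<D_j$ and $\kappa D_j<B_{j+1}$. For $j<k$ define
\[
W_{jj}=2\chi(B_j/D_j),\qquad W_{jk}=\chi(\kappa^{k-j}B_j/D_k),\qquad W_{kj}=\chi(\kappa^{k-j}D_j/B_k),
\]
and consider the $2n+1$ equations
\begin{equation}\label{hom}
\sum_kW_{jk}=rB_j,\qquad \sum_jW_{jk}=D_k,\qquad D_1=(1+\epsilon)B_1 .
\end{equation}
At $\kappa=1$ they give $\Delta_j=r$ and $\Delta'_k=1$ for $b_j=B_j$, $d_j=D_j$, $\alpha=0$.

At $\kappa=0$ they reduce to $rB_j=D_j=2\chi(B_j/D_j)$ and $D_1=(1+\epsilon)B_1$. These determine in turn $r=1+\epsilon$, $B_j/D_j=1/r$ and $D_j=2\chi(1/r)$. The linearized equations are solved uniquely in the same order. So there is one nondegenerate solution, and the Brouwer degree is $\pm1$.

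The degree is independent of $\kappa$ provided that the set of all solutions is compact in $\bigcup_\kappa\{\kappa\}\times\Omega_\kappa$ (homotopy invariance \cite{Dei}). We now prove this compactness.

\emph{Basic bounds.} Summing \eqref{hom} gives
\begin{equation}\label{flux}
\sum_{j\le i}(D_j-rB_j)=\sum_{j\le i<k}(W_{kj}-W_{jk})\ge0 .
\end{equation}
The cases $i=n$ and $i=1$ yield $1<r\le1+\epsilon$. From $rB_j\ge W_{jj}$ we obtain $D_j\ge4/r$ and $rB_1\ge2\chi(1/(1+\epsilon))$.

\emph{No escape to infinity and no merging.} Take a sequence of solutions. Order the unknowns as a chain $B_1,D_1,\dots,B_n,D_n$, with neighbor ratios $B_j/D_j$ and $\kappa D_j/B_{j+1}$ in $[0,1)$. Pass to a subsequence along which $\kappa$, $r$, all members of the chain and all neighbor ratios converge in $[0,\infty]$. Call a maximal string of at least two members whose neighbor ratios tend to $1$ a \emph{cluster}.

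The argument of $\chi$ in $W_{jk}$ is the product of the neighbor ratios between $B_j$ and $D_k$. Thus $W_{jk}$ diverges if $B_j$ and $D_k$ lie in one cluster, and is bounded otherwise. By \eqref{hom}, a member diverges exactly when it belongs to a cluster, and each cluster satisfies
\begin{equation}\label{cl}
r\sum_{\rm cluster}B_j-\sum_{\rm cluster}D_k=O(1).
\end{equation}
Suppose some cluster starts with a $D$, and let the last such cluster start at $D_i$. If it ended at $B_l$, then $D_l>B_l$ would diverge and start another cluster. So it ends at some $D_l$. Dividing \eqref{cl} by $D_i$ gives $(r-1)\sum_{j=i+1}^l\kappa^{j-i}=1$ in the limit, which contradicts $n\epsilon<1$. Hence every cluster starts with a $B$, and consequently ends with a $D$.

Let the first cluster start at $B_{i+1}$. Here $i\ge1$, because $B_1/D_1$ is fixed. Dividing \eqref{cl} by $B_{i+1}$ gives $r\to1$. The earlier members are bounded, so $\kappa D_i/B_{i+1}\to0$ and the right side of \eqref{flux} tends to zero. The left side is at least $\epsilon B_1-o(1)$, a contradiction. So there are no clusters. All members are bounded, and all neighbor ratios have limits below $1$.

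\emph{No escape to zero.} Suppose $B_j\to0$, with $j$ maximal. Then $j>1$, and $\kappa D_{j-1}<B_j$ forces $\kappa\to0$. In $D_j=\sum_lW_{lj}$, the arguments of $\chi$ are at most $B_j/D_j\to0$ for $l\le j$, and at most $\kappa D_j/B_{j+1}\to0$ for $l>j$. So $D_j\to0$, contradicting $D_j\ge4/r$. This proves compactness.

At $\kappa=1$ the degree is therefore $\pm1$ on a bounded open set that contains all solutions and has closure in $\Omega_1$. Now replace $W_{jk}$ by $(1+\delta_{jk})g(B_j,D_k)$ with $\alpha=\sigma D_n/2$. On that closure the change tends to zero uniformly as $\sigma\to0$. The degree is unchanged for all small $\sigma>0$, so a solution exists. It gives an aligned collision with interlacing wave numbers, $\Delta_j=r$, $\Delta'_k=1$ and $v=\sigma\beta$. $\square$

\begin{thebibliography}{99}
\bibitem{AKS} N. Akhmediev, W. Kr\'olikowski, and A. W. Snyder, Phys. Rev. Lett. \textbf{81}, 4632 (1998).
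\bibitem{SA} A. A. Sukhorukov and N. N. Akhmediev, Phys. Rev. Lett. \textbf{83}, 4736 (1999).
\bibitem{QZL} Y.-H. Qin, L.-C. Zhao, and L. Ling, \emph{Non-degenerate bound state solitons in multi-component Bose-Einstein condensates}, arXiv:1904.07439.
\bibitem{RSL2} R. Ramakrishnan, S. Stalin, and M. Lakshmanan, \emph{Multihumped nondegenerate fundamental bright solitons in $N$-coupled nonlinear Schr\"odinger system}, arXiv:2102.06506.
\bibitem{GLW} Y. Guo, Y. Luo, and J. Wei, \emph{Complete classification and nondegeneracy of $N$-component cubic nonlinear Schr\"odinger system in $\mathbb R$}, arXiv:2606.16544.
\bibitem{LPS} L. Ling, D. E. Pelinovsky, and H. Su, \emph{Stability analysis of breathers for coupled nonlinear Schr\"odinger equations}, arXiv:2411.08787.
\bibitem{LS} L. Ling and H. Su, \emph{Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations}, arXiv:2510.12129.
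\bibitem{Man} S. V. Manakov, Sov. Phys. JETP \textbf{38}, 248 (1974).
\bibitem{Tsu} T. Tsuchida, \emph{$N$-soliton collision in the Manakov model}, arXiv:nlin/0302059.
\bibitem{APT} M. J. Ablowitz, B. Prinari, and A. D. Trubatch, Inverse Problems \textbf{20}, 1217 (2004).
\bibitem{Sun} Z.-Y. Sun \emph{et al.}, Phys. Rev. E \textbf{80}, 066608 (2009).
\bibitem{RSL1} R. Ramakrishnan, S. Stalin, and M. Lakshmanan, \emph{Nondegenerate solitons and their collisions in Manakov system}, arXiv:2009.07426.
\bibitem{SRSL} S. Stalin, R. Ramakrishnan, M. Senthilvelan, and M. Lakshmanan, Phys. Rev. Lett. \textbf{122}, 043901 (2019); arXiv:1810.01331.
\bibitem{KS} T. Kailath and A. H. Sayed, SIAM Rev. \textbf{37}, 297 (1995).
\bibitem{Dei} K. Deimling, \emph{Nonlinear Functional Analysis} (Springer, Berlin, 1985).
\end{thebibliography}
\end{document}
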